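\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\kF}{k_{\rm F}}
\newcommand{\EF}{E_{\rm F}}

\begin{document}

\title{Infinitely many Cooper triples and in-medium triatomic resonances in three-component Fermi gases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We analytically study three fermions with pairwise contact attraction and zero total momentum above the inert Fermi seas of a three-component gas.
We prove that the threshold scattering length $a_{{\rm m}-}$ for a Cooper triple, known so far from numerical calculations, is the first member of an infinite sequence.
The sequence accumulates at a scattering length $a_*$ that we give in closed form, with $1/(\kF a_*)\simeq0.114$ in the zero-range limit.
At $a=a_*$, Pauli blocking produces a semisuper Efimov effect: the $s$-wave binding energies behave as $\exp[-\pi^2(n+\theta)^2/8]$, with an explicit prefactor and relative error $O(n^{-2})$.
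The same phase $\theta$ determines the thresholds.
Such a tower exists for every angular momentum $\ell$.
It is a color singlet if $\ell$ is a multiple of three and a color octet otherwise.
The total number of singlets bound by more than $|E|$ grows as $[11(7+4\sqrt3)/(27\pi^2)]\ln^4(\EF/|E|)$.
We also prove that, at low density, $a_{{\rm m}-}$ lies on the weak-coupling side of the vacuum triatomic resonance.
\end{abstract}
\maketitle

\section{Introduction}

Ultracold atoms allow two well-known binding mechanisms to be studied in the same system.
One is the Cooper instability, in which a Fermi surface binds a pair that would be unbound in vacuum~\cite{Cooper}.
The other is the Efimov effect, in which a divergent scattering length $a$ binds infinitely many trimers~\cite{Efimov,NaidonEndo}.
Studies of their interplay found that a Fermi sea removes the shallow Efimov trimers one after another~\cite{MacNeill,Nygaard}.

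In a three-component Fermi gas, a trimer can also persist above the Fermi seas as a Cooper triple.
Niemann and Hammer~\cite{Niemann}, who found these states, described them as continuations of vacuum trimers and stated that only the $s$ wave has poles.
Tajima, Tsutsui, Doi, and Iida~\cite{Tajima} solved the in-medium Skorniakov-Ter-Martirosian (STM) equation~\cite{STM} numerically and obtained a phase diagram at $a<0$.
Its Cooper triple regime begins at a threshold $a_{{\rm m}-}$, which they predicted to lie at weaker coupling than the vacuum triatomic resonance $a_-$.
Related work has treated two dimensions~\cite{Kirk}, three-body forces~\cite{Akagami}, atom-dimer Cooper pairs~\cite{Slowinski}, and moving clusters in one dimension~\cite{Guo}.
To our knowledge, it has not been determined how many Cooper triples the three-dimensional problem has, or what law governs their thresholds.

Meanwhile, Nishida discovered that four bosons in two dimensions can form an infinite tower with $\ln|E_n|\propto-n^2$, which he named the semisuper Efimov effect~\cite{Nishida2017}.
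Three-body versions have been found in mixed dimensions~\cite{ZhangYu,Nishida2025}.
Sun and Zhang recently related this scaling to a constant density of states, for particles that interact at a single fixed point~\cite{SunZhang}.

In this paper, we prove that the three-body Cooper problem of Refs.~\cite{Niemann,Tajima} has a semisuper Efimov tower in every partial wave.
The towers appear at the coupling where a pair carrying the Fermi momentum $\kF$ becomes bound.
The threshold of Ref.~\cite{Tajima} is thereby extended to an infinite sequence, whose positions and binding energies we determine asymptotically up to one phase per channel.
We also count the triples in all partial waves together and prove the predicted shift of $a_{{\rm m}-}$ at low density.

The paper is arranged in the following way.
Section~\ref{sec2} defines the model.
Section~\ref{sec3} derives the pair and triple equations and their singularities at the Fermi surface.
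Section~\ref{sec4} states and proves the results, and Sec.~\ref{sec5} gives a summary.
Unless $\kF$ is shown explicitly, we set $\hbar=2m=\kF=1$, so that the Fermi energy is $\EF=1$. The volume is unity.

\section{Hamiltonian}
\label{sec2}

The three colors $\gamma=1,2,3$ have equal masses, densities, and couplings $g<0$:
\begin{align}
\hat H=\sum_{\gamma,\bm p}(p^2-1)\hat c^\dag_{\bm p,\gamma}\hat c_{\bm p,\gamma}
+g\sum_{\gamma<\gamma'}\sum_{\bm P}\hat B^\dag_{\bm P,\gamma\gamma'}\hat B_{\bm P,\gamma\gamma'},
\qquad
\hat B^\dag_{\bm P,\gamma\gamma'}=\sum_{|\bm q|\le\Lambda}\hat c^\dag_{\bm P/2+\bm q,\gamma}\hat c^\dag_{\bm P/2-\bm q,\gamma'}.
\end{align}
It is convenient to express the coupling through
\begin{align}
\lambda\equiv-\frac{16\pi^2}{g}=4\Lambda-\frac{2\pi}{a}.
\end{align}
This is the model of Ref.~\cite{Tajima}, with the cutoff imposed on the relative momentum as in Ref.~\cite{Guo}.
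The truncation used in the numerical work of Ref.~\cite{Tajima} is treated in Sec.~\ref{sec4d}.
As in those papers, the Fermi sea $|{\rm FS}\rangle$ is inert and acts only by blocking momenta below $\kF$.

We fix any $\Lambda>3/2$.
The letters $C$ and $b$ denote large and small positive constants, which may change from line to line.
They may depend on $\Lambda$ and, except in Sec.~\ref{sec4c}, on $\ell$.

\section{Variational ansatz}
\label{sec3}

\subsection{Variational wave function for a moving Cooper pair}

A triple at rest can break up into an atom of momentum $\bm p$, with $p\ge1$, and a pair of momentum $-\bm p$.
We therefore begin with the pair state
$\sum_{\bm q}\Phi_{\bm q}\hat c^\dag_{-\bm p/2+\bm q,\gamma}\hat c^\dag_{-\bm p/2-\bm q,\gamma'}|{\rm FS}\rangle$.
The kinetic energies of the atom and of the pair are $x=p^2-1$ and $\sigma=2q^2+p^2/2-2$.
Pauli blocking requires $\sigma\geq0$ and leaves a fraction $\min\{1,\sigma/(2pq)\}$ of the directions of $\bm q$ available.
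If the atom and the pair have total energy $-\epsilon\le0$, variation of $\Phi_{\bm q}$ gives $\lambda=I(x,\epsilon)$, where
\begin{align}
\label{eqI}
I(x,\epsilon)=2\int_0^{\sigma_\Lambda+x/2}\frac{\rho_x(\sigma)\,d\sigma}{\sigma+x+\epsilon},
\qquad
\rho_x(\sigma)=\min\left\{q,\frac{\sigma}{2p}\right\}.
\end{align}
Here $\sigma_\Lambda=2\Lambda^2-3/2$, and $\rho_x=0$ where $q^2<0$.

The first such pair to bind has $p=1$.
Indeed, $\rho_0$ is concave with $\rho_0(0)=0$ and $\rho_0(\sigma_\Lambda)=\Lambda$, so $\int_0^{\sigma_\Lambda}\rho_0\,d\sigma/\sigma\ge\Lambda$.
Since $\rho_x\le\rho_0$ and $\rho_x\le\Lambda$, we have
\begin{align}
\label{eqmono}
I(0,0)-I(x,\epsilon)\ge 2x\int_0^{\sigma_\Lambda}\frac{\rho_0\,d\sigma}{\sigma(\sigma+x)}-\frac{x\Lambda}{\sigma_\Lambda+x}\ge\frac{x\Lambda}{\sigma_\Lambda+x}.
\end{align}
The critical coupling is therefore $\lambda_*=I(0,0)$.
Evaluating the integral gives
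\begin{align}
\label{eqastar}
\frac{2\pi}{\kF a_*}=3-\sqrt3\ln(2+\sqrt3)+\sqrt3\ln\frac{2\Lambda+\sqrt3\,\kF}{2\Lambda-\sqrt3\,\kF}.
\end{align}
Thus $1/(\kF a_*)\simeq0.162$ for $\Lambda=10\kF$, and $1/(\kF a_*)\simeq0.114$ for $\Lambda\to\infty$.
The latter value also follows from the two-body propagator of Ref.~\cite{Niemann}.

We define the detuning and the inverse pair propagator by
\begin{align}
\delta=\lambda-\lambda_*=2\pi\left(\frac1{a_*}-\frac1a\right),
\qquad
D(x)=p\,[\lambda-I(x,\epsilon)].
\end{align}
For small $x$, we have $\rho_x=\sigma/(2p)$ up to $\sigma_c=p^2+2p$.
Splitting Eq.~(\ref{eqI}) there, we find
\begin{align}
\label{eqD}
D(x)&=p\,\delta+(x+\epsilon)\ln\frac1{x+\epsilon}+h(x,\epsilon),\\
h(x,\epsilon)&=p\lambda_*-\sigma_c+(x+\epsilon)\ln(\sigma_c+x+\epsilon)-p\int_{1+p/2}^\Lambda\frac{8q^2dq}{2q^2+3p^2/2-3+\epsilon}.\nonumber
\end{align}
The function $h$ is analytic near the origin and vanishes there. Its slope is
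\begin{align}
\label{eqalpha}
\alpha\equiv\partial_xh(0,0)=1+\ln3+\int_{3/2}^\Lambda\frac{3q^2dq}{(q^2-3/4)^2}
=4+\ln3-\frac{\pi}{a_*}-\frac{6\Lambda}{4\Lambda^2-3}.
\end{align}

Suppose that $|\delta|+\epsilon$ is small and that $D(0)>0$.
Integrating the $x$ derivative of Eq.~(\ref{eqD}) gives
\begin{align}
\label{eqDlow}
D(x)\ge D(0)+x\left[\ln\frac1{x+\epsilon}-C\right]\qquad(x\le x_0)
\end{align}
for a small fixed $x_0$.
Together with Eq.~(\ref{eqmono}), this yields $D(x)\ge bx$ on any bounded interval.
The condition $D(0)>0$ thus means that no atom-pair state has energy $-\epsilon$ or lower.

\subsection{Variational wave function for a Cooper triple}

For three atoms we take
\begin{align}
|\Psi\rangle=\sum_{\bm k_1+\bm k_2+\bm k_3=\bm 0,\ |\bm k_i|\ge1}\Omega_{\bm k_1,\bm k_2,\bm k_3}\,
\hat c^\dag_{\bm k_1,1}\hat c^\dag_{\bm k_2,2}\hat c^\dag_{\bm k_3,3}|{\rm FS}\rangle,
\end{align}
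without assuming any symmetry of $\Omega$.
The variational equation is $(K+gLL^\dag)\Omega=E_3\Omega$.
Here $K=\sum_i(k_i^2-1)$ and $L\mathcal A=\sum_i\chi_i\mathcal A_i(\bm k_i)$, where $\chi_i=1$ if the other two atoms have relative momentum at most $\Lambda$, and $\chi_i=0$ otherwise.
For $E_3=-\epsilon$, this is equivalent to the in-medium STM equation
\begin{align}
\label{eqS}
S(\epsilon)\mathcal A=\lambda\mathcal A,\qquad S(\epsilon)=16\pi^2L^\dag(K+\epsilon)^{-1}L.
\end{align}

The equation for $\mathcal A_i$ contains the other two amplitudes only through their sum.
This sum equals $\nu\mathcal A_i$, with $\nu=2$ for the color singlet ($\mathcal A_1=\mathcal A_2=\mathcal A_3$) and $\nu=-1$ for the color octet ($\sum_i\mathcal A_i=0$).
We call $(\nu,\ell)$ a channel and write $\mathcal A_i(\bm p)\propto A(x)Y_{\ell m}(\hat{\bm p})$ with real $A$.
As integration variables we use the energies $y=p'^2-1$ and $z=|\bm p+\bm p'|^2-1$ of the other two atoms, so that $16\pi^2\sum_{\bm p'}$ becomes $p^{-1}\int dy\,dz$.
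Equation~(\ref{eqS}) then reads
\begin{align}
\label{eqSTM}
D(x)A(x)=\int_0^XW(x,y)A(y)\,dy,
\qquad
W(x,y)=\nu\int_{z_-}^{z_+}\frac{P_\ell(\mu)\,dz}{x+y+z+\epsilon},
\end{align}
where $P_\ell$ is the Legendre polynomial, $\mu=(z-x-y-1)/(2pp')$, and
\begin{align*}
z_-=\max\{0,(p-p')^2-1\},\quad
z_+=\min\{(p+p')^2-1,\ \sigma_\Lambda+\tfrac x2-y,\ \sigma_\Lambda+\tfrac y2-x\}.
\end{align*}
The kernel is zero if $z_+<z_-$, and in particular if $x$ or $y$ exceeds $X=4\Lambda^2-1$.
We may therefore regard $S$ as a self-adjoint operator on $L^2((0,X),p\,dx)$.

Three momenta on the Fermi surface that add up to zero form an equilateral triangle, so $\mu=-1/2+O(x+y+z)$.
Near $x=y=0$ we also have $z_-=0$ and $z_+\ge b$. It follows that
\begin{align}
\label{eqW}
W(x,y)=c\ln\frac1{x+y+\epsilon}+R(x,y),\qquad c=\nu P_\ell(-1/2).
\end{align}
After $P_\ell(-1/2)$ is subtracted from the numerator in Eq.~(\ref{eqSTM}), the integrand is bounded and has gradient $O(1/(x+y+z))$.
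Hence $R$ is bounded and $|\nabla R|\le C(1+|\ln(x+y)|)$.
In particular, $R$ is H\"older continuous with exponent $3/4$, uniformly for $\epsilon\le1$. Therefore
\begin{align}
\label{eqR}
R(x,y)=R(x,0)+R(0,y)-R(0,0)+\tilde R(x,y),\qquad|\tilde R|\le C\min(x,y)^{3/4}.
\end{align}
For $c=1$, the logarithms in Eqs.~(\ref{eqD}) and (\ref{eqW}) are those of the mixed-dimensional problem of Refs.~\cite{ZhangYu,SunZhang}.
Here the constant density of states is supplied by the Fermi surface.

The sign of $c$ follows from the Stieltjes representation~\cite{Szego},
\begin{align}
P_\ell(-1/2)=\frac2\pi\,{\rm Im}\int_0^1\frac{e^{2\pi i(\ell+1)/3}\,u^\ell\,du}{\sqrt{(1-u)(1-ue^{4\pi i/3})}}.
\end{align}
The square root has its phase in $(0,\pi/12)$.
Thus $P_\ell(-1/2)$ is positive when $\ell$ is a multiple of three and negative otherwise.

We count states by the Birman-Schwinger principle, as in the proofs of the Efimov and super Efimov effects~\cite{Yafaev,Sobolev,Gridnev}.
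Let $\delta_1(\epsilon)\ge\delta_2(\epsilon)\ge\cdots$ be the min-max values of $S(\epsilon)-\lambda_*$ in one channel.
The positive ones are isolated eigenvalues, by Eq.~(\ref{eqmono}) and because $W$ is Hilbert-Schmidt.
The number $N_\ell(\delta,\epsilon)$ of levels with $E_3<-\epsilon$ equals the number of $n$ with $\delta_n(\epsilon)>\delta$.
Equivalently, it is the index (the maximal dimension of a negative subspace) of
\begin{align}
Q[A]=\int D A^2\,dx-\iint W(x,y)A(x)A(y)\,dx\,dy.
\end{align}
The $n$-th triple appears at the scattering length $a^{(n)}_{{\rm m}-}$ for which $\delta=\delta_n(0)$.

Finally, we record the dependence on $\epsilon$. A subscript $0$ on $D$ or $W$ means $\delta=\epsilon=0$.
Since $|W-W_0|\le2\epsilon/(x+y)$, Hilbert's inequality and Eq.~(\ref{eqD}) give, for small $\epsilon$,
\begin{align}
\label{eqcont}
\|W-W_0\|\le2\pi\epsilon,\qquad\|S(\epsilon)-S(0)\|\le C\epsilon\ln(1/\epsilon).
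\end{align}
Moreover, $K$ is bounded on the support of $L\mathcal A$, so Eq.~(\ref{eqS}) implies
\begin{align}
\label{eqstrict}
S(\epsilon)\le(1+b\epsilon)^{-1}S(0).
\end{align}

\section{Results}
\label{sec4}

\subsection{Number of Cooper triples in each channel}

\noindent\textbf{Theorem 1.}
\textit{Let $\eta=|\delta|+\epsilon\to0$ with $\epsilon\ge0$ and $D(0)>0$.
In a channel with $c<0$, the number $N_\ell$ stays bounded. In a channel with $c>0$,}
\begin{align}
\label{eqN}
N_\ell(\delta,\epsilon)=\frac2\pi\sqrt{c\ln(1/\eta)}+O(1).
\end{align}
\textit{At $a=a_*$ there are thus infinitely many singlets exactly for $\ell=0,3,6,\dots$, and infinitely many octets exactly for the remaining $\ell$.}
\medskip

\noindent\textit{Proof.}
A bounded number of linear constraints changes the index by $O(1)$.
We first impose $\int A\,dx=0$, which removes the first three terms of Eq.~(\ref{eqR}) from $Q$.
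Fix $b$ such that $D\ge bx$.
The kernel $\tilde R/\sqrt{xy}$ has bounded Hilbert-Schmidt norm.
A bounded number of further constraints therefore ensures $|\iint\tilde RAA|\le(b/2)\int xA^2dx$.

Let $F(x)=\int_0^xA\,dy$, extended by zero to $x>X$. Integration by parts gives
\begin{align}
\iint A(x)A(y)\ln\frac1{x+y+\epsilon}
=\iint\frac{F(x)F(y)}{(x+y+\epsilon)^2}
=\int\frac{F^2}{x+\epsilon}-\frac12\iint\frac{[F(x)-F(y)]^2}{(x+y+\epsilon)^2},
\end{align}
where all integrals run over $(0,\infty)$.
The middle expression is nonnegative because $u^{-2}=\int_0^\infty se^{-su}ds$. This settles the case $c<0$.

For $c>0$, we drop $\epsilon$ in the last term and set $y=xe^s$.
The Cauchy-Schwarz inequality bounds its magnitude by
$\int ds\,s^2/[8\cosh^2(s/2)]\int xF'^2dx=(\pi^2/6)\int xF'^2dx$.
Up to $O(1)$, the number $N_\ell$ therefore lies between the indices of the two forms
\begin{align}
\label{eqSL}
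\int_0^X\left[(D+\beta x)F'^2-\frac{cF^2}{x+\epsilon}\right]dx,
\qquad\beta=-\frac b2\ \ {\rm and}\ \ \beta=\frac b2+\frac{c\pi^2}6.
\end{align}
We impose $F(\eta)=F(x_0)=0$, put $T=\ln(1/\eta)$, and treat the three intervals separately.

On $(x_0,X)$ the index is bounded.
On $(\eta,x_0)$, the substitution $t=-\ln(x+\epsilon)$ turns Eq.~(\ref{eqSL}) into $\int\{[t+O(1)]\dot F^2-cF^2\}dt$, where the dot denotes $d/dt$ and $t$ runs up to $T+O(1)$.
When the $O(1)$ term is replaced by $\pm C$, the Euler equation is solved by the Bessel function $J_0(2\sqrt{c(t\pm C)})$.
Counting its zeros gives the index $(2/\pi)\sqrt{cT}+O(1)$.

On $(0,\eta)$ the form is nonnegative for large $T$.
Indeed, Eq.~(\ref{eqDlow}) gives $D+\beta x\ge D(0)+xT/2$, while $F(x)^2\le\ln(\eta/x)\int_0^\eta yF'^2dy$.
The negative term on $(\eta/T^2,\eta)$ is thus $O(\ln^2T)\int_0^\eta xF'^2dx$.
The same bound holds on $(0,\eta/T^2)$ if $\epsilon\ge\eta/T^2$.
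If instead $\epsilon<\eta/T^2$, then $D(0)=\delta+O(\eta/T)$, and $D(0)>0$ forces $D(0)\ge\eta/2$.
In that case $F(x)^2\le x\int_0^\eta F'^2dy$ bounds the remaining part by $c\eta T^{-2}\int_0^\eta F'^2dx$.
\hfill$\square$

\subsection{Thresholds and binding energies}

Equation~(\ref{eqN}) determines the $n$-th energy only up to a factor $e^{O(n)}$.
The next result removes this uncertainty.
\medskip

\noindent\textbf{Theorem 2.}
\textit{For each channel with $c>0$ there is a real number $\theta$ such that, with}
\begin{align}
\label{eqeta}
\eta_n=\exp\left[\alpha+\frac{\pi^2c}{6}-\frac1{16c}-\frac{\pi^2}{4c}(n+\theta)^2\right],
\end{align}
\textit{the energies at $a=a_*$ and the thresholds satisfy}
\begin{align}
\label{eqE}
-E_3^{(n)}/\EF&=\eta_n\left[1+O(n^{-2})\right],\\
\label{eqan}
\frac1{\kF a_*}-\frac1{\kF a_{{\rm m}-}^{(n)}}&=\frac{\eta_n}{2\pi}\ln\frac1{\eta_n}\left[1+O(n^{-2})\right].
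\end{align}
\textit{Between these two points the level follows the line $\delta=(\eta_n-\epsilon)\ln(1/\eta_n)+O(\eta_n)$.}
\medskip

For $\ell=0,1,2,3$, the towers have $c=2$, $1/2$, $1/8$, and $7/8$.
In the $s$ wave studied in Ref.~\cite{Tajima}, we thus have
$-E_3^{(n)}\simeq\EF\,e^{\alpha+\pi^2/3-1/32}e^{-\pi^2(n+\theta)^2/8}$,
where $\alpha$ is given by Eq.~(\ref{eqalpha}) and is about $4.739$ for large $\Lambda$.
The phase $\theta$ depends on the channel and on $\Lambda/\kF$, and plays the role of the three-body parameter.
\medskip

\noindent\textit{Proof.}
We construct an exact solution at $\delta=\epsilon=0$, cut it off near the Fermi surface, and use Theorem 1 to show that no level has been missed.
In this proof $x=e^{-t}$ and $y=e^{-t'}$, with $t,t'>-\ln X$.
For $f=xA$, Eq.~(\ref{eqSTM}) at $\delta=\epsilon=0$ reads $Mf=0$, where
\begin{align}
(Mf)(t)=\frac{D_0(x)}{x}f(t)-\int W_0(x,y)f(t')\,dt'.
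\end{align}
The integral is understood as an improper one at $t'=\infty$.
We have $D_0/x\ge b$ and
\begin{align}
\frac{D_0}{x}=t+\alpha+O(e^{-t}),\qquad W_0=c\min(t,t')-c\,\kappa(t-t')+R,
\end{align}
with $\kappa(u)=\ln(1+e^{-|u|})$.

\textit{(i) Solutions near the Fermi surface.}
The function $\hat\kappa(s)=\int\kappa(u)e^{su}du$ is even and analytic for $|s|<1$, with $\hat\kappa(0)=\pi^2/6$.
Define
\begin{align}
\mathcal F(t)=\frac1{\pi i}\int_\Gamma e^{\phi}\,\frac{ds}s,
\qquad
\phi=s(t+\alpha)-\frac cs+c\int_0^s\hat\kappa(s')\,ds'.
\end{align}
The contour $\Gamma$ runs along the real axis from $0$ to any $r\in(0,1/2]$, along the upper semicircle to $-r$, and along the real axis to $-1/2$.

With $\tau=t+\alpha+\pi^2c/6$, we have $e^\phi=e^{s\tau-c/s}[1+{\rm const}\cdot s^3+O(s^5)]$.
Choose $r=\sqrt{c/\tau}$.
Then $|e^{s\tau-c/s}|$ is at most $1$ on $\Gamma$ and at most $e^{-(|s|-r)\tau}$ on its last segment, so the $O(s^5)$ term contributes $O(\tau^{-5/2})$.
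For the other two terms we extend $\Gamma$ to $-\infty$, with an exponentially small error.
The first gives the standard integral~\cite{Watson} for the Hankel function $\mathcal H(\tau)=H_0^{(1)}(2\sqrt{c\tau})$, and the second gives a multiple of $\mathcal H'''$.
The $k$-th derivative of $\mathcal H$ is $O(\tau^{-1/4-k/2})$. Treating $\dot{\mathcal F}$ in the same way, we obtain
\begin{align}
\label{eqHankel}
\mathcal F=\mathcal H+O(\tau^{-7/4}),\qquad\dot{\mathcal F}=\mathcal H'+O(\tau^{-9/4}).
\end{align}

Let $f=-\dot{\mathcal F}$. Since $\partial_s\phi=t+\alpha+c\hat\kappa+c/s^2$,
\begin{align}
(t+\alpha)f+c\,\kappa*f=\frac c{\pi i}\int_\Gamma e^\phi\,\frac{ds}{s^2}+O(e^{-t/2}).
\end{align}
Because $|f(t')|\le Ce^{|t'|/2}$, restricting the convolution to $t'>-\ln X$ changes it by $O(e^{-t})$.
The first term on the right has $t$ derivative $c\mathcal F$, and so does $c\int\min(t,t')f(t')dt'$.
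By Eq.~(\ref{eqR}), $\int Rf\,dt'$ is a constant up to $O(e^{-t/2})$.
The real and imaginary parts $f_1,f_2$ of $f$ therefore satisfy $Mf_j={\rm const}+O(e^{-t/2})$.

\textit{(ii) An exact solution.}
Let $\mathcal B=\{\varphi:e^{t/4}\varphi\in L^2\}$ and $\mathcal B'=\mathbb R\oplus(D_0/x)\mathcal B$, where $\mathbb R$ stands for the constant functions.
For $\varphi\in\mathcal B$,
\begin{align}
M\varphi=-\int W_0(0,y)\varphi(t')\,dt'+\frac{D_0}x(1-\mathcal C)\varphi .
\end{align}
The kernel of $\mathcal C$ is $(x/D_0)[W_0(x,y)-W_0(0,y)]$ and is bounded by $C(1+|t|)^{-1}[\ln(1+e^{t'-t})+e^{-3t/4}]$.
After multiplication by $e^{(t-t')/4}$ this is square integrable, so $\mathcal C$ is compact on $\mathcal B$.
Consequently $M:\mathcal B\to\mathcal B'$ has Fredholm index $-1$, and its extension to $\mathcal B\oplus{\rm span}(f_1,f_2)$ has Fredholm index $+1$.

Suppose that $M\varphi=0$ has exactly $d$ independent solutions in $\mathcal B$.
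For each of them, and for any $f$ in the extended domain, the symmetry of $W_0$ gives $\int\varphi\,Mf\,dt=\int f\,M\varphi\,dt=0$.
The exchange of integrals is allowed because the truncated $t'$ integrals are uniformly bounded by a polynomial in $t$.
The cokernel of the extension thus has dimension at least $d$, and its kernel has dimension at least $d+1$.
Hence there is a solution $f_0$ that does not lie in $\mathcal B$.

The $\mathcal B$ component of $f_0$ obeys $\varphi=\mathcal C\varphi+O(e^{-t/2})$, so it is $O(e^{-t/4})$ by the Cauchy-Schwarz inequality.
After normalization, Eq.~(\ref{eqHankel}) gives
\begin{align}
\label{eqf0}
\int_t^\infty f_0\,dt'=Z(\tau)+O(\tau^{-7/4}),\qquad f_0=-Z'(\tau)+O(\tau^{-9/4}),
\end{align}
where $Z={\rm Re}(e^{i\vartheta}\mathcal H)$ for some real $\vartheta$.

\textit{(iii) Quantization condition.}
For $\eta=e^{-T}$, let $G(T)=\int f_0\,\eta\,(x+\eta)^{-1}dt$.
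Integration by parts expresses $G$, up to $O(\eta)$, as the average of $\int_t^\infty f_0\,dt'$ with the weight $1/\{4\cosh^2[(t-T)/2]\}$.
Taylor expansion and the equation $(\tau Z')'=-cZ$ then give
\begin{align}
G(T)=\left(1-\frac{\pi^2c}{6\tau}\right)Z(\tau)+O(T^{-7/4}),\qquad\tau=T+\alpha+\frac{\pi^2c}6.
\end{align}
Near a zero of $Z$, the slope $|Z'|$ is of order $T^{-3/4}$.
Hence $G$ has a zero $T_n$ within $O(1/T_n)$ of each large zero of $Z$.
By McMahon's expansion~\cite{Watson}, the latter satisfy $4c\tau=\pi^2(n+\theta)^2+1/4+O(n^{-2})$ for some $\theta$.
Thus $e^{-T_n}$ agrees with Eq.~(\ref{eqeta}) up to a factor $1+O(n^{-2})$.
This factor does not affect the theorem, so from now on we set $T=T_n$ and $\eta=\eta_n=e^{-T_n}$.

\textit{(iv) Approximate eigenfunctions.}
Take $A_n=f_0/(x+\eta)$, $0\le\epsilon\le2\eta$, and $\delta=T(\eta-\epsilon)$.
From $Mf_0=0$ and $G(T)=0$ we obtain
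\begin{align}
\label{eqres}
DA_n-\int WA_n\,dy={}&\left[\frac D{x+\eta}-\frac{D_0}x\right]f_0
+\int[W_0(x,y)-W_0(x,0)]\frac{\eta f_0(t')}{y+\eta}\,dt'\nonumber\\
&-\int(W-W_0)A_n\,dy.
\end{align}
Put $u=t-T$. Equation~(\ref{eqf0}) gives $|f_0|\le CT^{-3/4}(1+|u|)$ everywhere and $|f_0|\ge bT^{-3/4}$ for $|u|\le1$.
In particular, $\|A_n\|\ge bT^{-3/4}\eta^{-1/2}$.

For the first term in Eq.~(\ref{eqres}), Eq.~(\ref{eqD}) yields
\begin{align}
D-(x+\eta)\frac{D_0}x=\delta+(\epsilon-\eta)t+O(\eta(1+|u|))=O(\eta(1+|u|)).
\end{align}
This also holds for $x>x_0$, where $|u|$ is of order $T$.
For the second term we use $|W_0(x,y)-W_0(x,0)|\le C(y/x)^k$ with $k=1/4$ and $k=3/4$.
Each of these two terms is then bounded by $CT^{-3/4}\min\{(\eta/x)^{1/4},(\eta/x)^{3/4}\}$, which has norm $O(T^{-3/4}\eta^{1/2})$.
The third term is controlled by Eq.~(\ref{eqcont}).
Normalizing $A_n$, we conclude that
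\begin{align}
\label{eqquasi}
\bigl\|[S(\epsilon)-\lambda_*-T_n(\eta_n-\epsilon)]A_n\bigr\|\le C\eta_n\qquad(0\le\epsilon\le2\eta_n).
\end{align}

\textit{(v) Identification of the levels.}
At $\epsilon=0$, Eq.~(\ref{eqquasi}) gives an eigenvalue $T_n\eta_n+O(\eta_n)$ of $S(0)-\lambda_*$ for every large $n$.
By Theorem 1, there are only $n+O(1)$ eigenvalues above $T_n\eta_n/2$.
All but finitely many positive eigenvalues, counted with multiplicity, have therefore been found.
After shifting $\theta$ by an integer, we have $\delta_n(0)=T_n\eta_n+O(\eta_n)$, which is Eq.~(\ref{eqan}).

Let $\epsilon_\pm=\eta_n(1\pm B/T_n)$ with a large constant $B$.
For $\epsilon\le\epsilon_-$, the eigenvalue supplied by Eq.~(\ref{eqquasi}) exceeds $\delta_{n+1}(0)\ge\delta_{n+1}(\epsilon)$.
By Eq.~(\ref{eqcont}), it is smaller than $\delta_{n-1}(\epsilon)$.
It must therefore be $\delta_n(\epsilon)$.
This proves the linear law for $\epsilon\le\epsilon_-$ and shows that $\delta_n(\epsilon_-)>0$.

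It remains to show that $\delta_n(\epsilon_+)\le0$.
Let $\psi_k$ be the normalized eigenvectors of $S(0)$.
The gap around $\delta_n(0)$ is of order $T_n\eta_n$, so Eq.~(\ref{eqquasi}) gives $\|A_n-\psi_n\|=O(1/T_n)$ for a suitable choice of sign.
If $w$ is orthogonal to $\psi_1,\dots,\psi_{n-1}$ and to $A_n$, it follows that $\langle w,S(0)w\rangle\le[\lambda_*+o(\eta_n)]\|w\|^2$.
For $v=\zeta A_n+w$, Eqs.~(\ref{eqstrict}) and (\ref{eqquasi}) now give
\begin{align}
\langle v,[S(\epsilon_+)-\lambda_*]v\rangle\le-\eta_n\left[(B-C)\zeta^2-2C|\zeta|\,\|w\|+b\|w\|^2\right]\le0
\end{align}
for large $B$.
These vectors form a subspace of codimension at most $n-1$, so $\delta_n(\epsilon_+)\le0$.
Hence $\epsilon_-<-E_3^{(n)}\le\epsilon_+$, which is Eq.~(\ref{eqE}).
Monotonicity of $\delta_n$ extends the linear law to $\epsilon_-\le\epsilon\le-E_3^{(n)}$.
\hfill$\square$

\subsection{Total number of Cooper triples}
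\label{sec4c}

Since infinitely many channels have $c>0$, the total number of triples obeys a different law from that of any single tower.
\medskip

\noindent\textbf{Theorem 3.}
\textit{Let $\delta,\epsilon\ge0$ and $\eta=\delta+\epsilon\to0$. The number of color-singlet states with $E_3<-\epsilon$ is}
\begin{align}
\label{eqtot}
\sum_\ell(2\ell+1)N_\ell(\delta,\epsilon)=\left[\frac{11(7+4\sqrt3)}{27\pi^2}+o(1)\right]\ln^4\frac1\eta .
\end{align}

The coefficient is about $0.575$ and is independent of $\Lambda$.
For comparison, the number of Efimov trimers in vacuum grows only as the first power of the logarithm~\cite{Sobolev}.
\medskip

\noindent\textit{Proof.}
$N_\ell$ is the number of eigenvalues above $1$ of $\mathcal K_\ell=D^{-1/2}WD^{-1/2}$.
We estimate this operator in the Hilbert-Schmidt norm $\|\cdot\|_2$, uniformly in $\ell\ge2$. Again $T=\ln(1/\eta)$.

First we bound $R$, using Bernstein's inequality $|P_\ell(\mu)|\le C\ell^{-1/2}(1-\mu^2)^{-1/4}$~\cite{Szego}.
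The region $x+y+z>b$ contributes $O(\ell^{-1/2})$ to $W$.
In the remaining region, the identity $(1-\mu^2)P_\ell'=\ell(P_{\ell-1}-\mu P_\ell)$ gives
\begin{align}
|P_\ell(\mu)-P_\ell(-1/2)|\le C\ell^{-1/2}\min\{1,\ell(x+y+z)\}.
\end{align}
Integration over $z$ shows that $|R|\le C\ell^{-1/2}\ln\ell$.
By Eqs.~(\ref{eqD}) and (\ref{eqDlow}), $D\ge\eta+xT/2$ for $x<\eta$.
For $\eta<x<x_0$, we have $dx/D=|dt|/[t+O(1)]$ with $t=-\ln(x+\epsilon)$.
Hence $\int dx/D=O(\ln T)$, and $R$ contributes $O(\ell^{-1/2}\ln\ell\,\ln T)$ to $\|\mathcal K_\ell\|_2$.

Next, the logarithm in Eq.~(\ref{eqW}) is bounded by $C\sqrt{\omega(x)\omega(y)}$ with $\omega(x)=1+|\ln x|$.
The integral $\int\omega\,dx/D$ is $O(T)$, and the regions $x<\eta$ and $t<\sqrt T$ contribute $O(\sqrt T)$ to it.
Removing these regions therefore costs $O(T^{3/4})$ in $\|\cdot\|_2$.
On the rest, the logarithm gives the kernel $[1+O(T^{-1/2})]\min(t,t')/\sqrt{tt'}$ in $L^2(dt)$.

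Let $\mathcal K$ be the operator with kernel $\min(t,t')/\sqrt{tt'}$ on $L^2(0,T)$.
The corresponding truncation changes it by $O(T^{3/4})$ as well.
Identifying the two spaces unitarily, we have
\begin{align}
\label{eqHS}
\|\mathcal K_\ell-c\,\mathcal K\|_2\le C\ell^{-1/2}\left(T^{3/4}+\ln\ell\,\ln T\right).
\end{align}
An eigenfunction $U(t)/\sqrt t$ of $\mathcal K$ with eigenvalue $\xi$ satisfies $\xi\ddot U=-U/t$ with $U(0)=\dot U(T)=0$.
Thus $\dot U\propto J_0(2\sqrt{t/\xi})$ and $\xi=4T/j_k^2$, where $j_k$ is the $k$-th zero of $J_0$.

For large $T$, Eq.~(\ref{eqHS}) gives $N_\ell=0$ for $\ell>T^3$, and $N_\ell\le\|\mathcal K_\ell\|_2^2\le CT^2/\ell$ otherwise.
Therefore $(2\ell+1)N_\ell\le CT^2$, and $N_\ell$ vanishes for $\ell>CT^2$.
We may then use dominated convergence in the variable $v=\ell/T^2$.
The terms $\ell=0,1$ are negligible by Theorem 1.

At fixed $v>0$, the right side of Eq.~(\ref{eqHS}) tends to zero.
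Because $\mathcal K\ge0$, only multiples of three contribute.
For these, Laplace's asymptotic formula for $P_\ell$~\cite{Szego} gives
\begin{align}
c\sqrt\ell\to c_\infty=\frac{4\cos(\pi/12)}{(\sqrt3\,\pi)^{1/2}},\qquad c_\infty^4=\frac{16(7+4\sqrt3)}{3\pi^2}.
\end{align}
It follows that
\begin{align}
\frac1{T^4}\sum_\ell(2\ell+1)N_\ell\to\frac13\int_0^\infty2v\;\#\left\{k:\frac{4c_\infty}{j_k^2\sqrt v}>1\right\}dv
=\frac{(4c_\infty)^4}3\sum_kj_k^{-8}.
\end{align}
Rayleigh's sum $\sum_kj_k^{-8}=11/12288$~\cite{Watson} gives Eq.~(\ref{eqtot}).
\hfill$\square$

\subsection{Consequences for the phase diagram}
\label{sec4d}

We now return to the first threshold.
In every channel $|W|$ is bounded by the singlet $s$-wave kernel, so the first triple to appear is a singlet $s$ wave.
Its coupling $\lambda_{{\rm m}-}=4\Lambda-2\pi/a_{{\rm m}-}$ is the top of the spectrum of $S(0)$.
Theorem 1 and the inequality $|L\mathcal A|^2\le3\sum_i\chi_i|\mathcal A_i|^2$ give
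\begin{align}
\lambda_*<\lambda_{{\rm m}-}\le3\lambda_*.
\end{align}
A finite threshold therefore exists for every $\Lambda>3\kF/2$.
Further thresholds follow as the attraction grows toward $a_*$, and their numbers are given by Eqs.~(\ref{eqN}) and (\ref{eqtot}) with $\epsilon=0$.
The accumulation point has $a_*>0$, just outside the region $a<0$ considered in Ref.~\cite{Tajima}.

The shift predicted in Ref.~\cite{Tajima} can be proved at low density.
Restore $\kF$ at fixed $\Lambda$, and let $\mathcal A$ be the vacuum STM amplitude at the triatomic resonance $a_-<0$.
There $\lambda-I\ge2\pi/|a_-|$, and the exchange kernel has compact support and is at most $C/(p^2+p'^2)$.
The Cauchy-Schwarz inequality gives $\mathcal A=O(p^{-1/2})$, and one more iteration shows that $\mathcal A$ is bounded.

We use the restriction of $\mathcal A$ to $p\ge\kF$ in the Rayleigh quotient of $S(0)$, whose numerator is
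$16\pi^2\sum|L\mathcal A|^2/(k_1^2+k_2^2+k_3^2-3\kF^2)$.
Starting from the vacuum quotient, removal of the blocked momenta lowers the numerator by $O(\kF^3)$ and does not increase the norm.
Inserting $-3\kF^2$ then raises the numerator by at least a positive constant times $\kF^2$.
For small $\kF/\Lambda$, we therefore have
\begin{align}
\frac1{a_{{\rm m}-}}\le\frac1{a_-}-b\,\frac{\kF^2}{\Lambda}.
\end{align}

The infinite sequence of thresholds is also present in the truncated equation solved in Ref.~\cite{Tajima}, for $\Lambda>2$.
There $X=\Lambda^2-1$, $z_+=(p+p')^2-1$, and
\begin{align}
I(x,0)=\int_1^\Lambda2p'dp'\,\frac{\ln Y}p,\qquad Y=\frac{x+y+z_+}{x+y+z_-}.
\end{align}
Equations~(\ref{eqW}) and (\ref{eqR}) are unchanged.
Splitting the integral at $p'=p+1$ gives Eq.~(\ref{eqD}) with a different analytic $h$.
In place of Eq.~(\ref{eqmono}), it suffices to show that $p\,\partial_p\ln Y<\ln Y$, so that $I(x,0)$ is strictly decreasing.

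For $|p-p'|<1$, we have $Y=2+v$ with $v=(2pp'+1)/(x+y)>1$ and $p\,\partial_pv<v$.
Hence $p\,\partial_p\ln Y<1<\ln Y$.
For $|p-p'|>1$, we have $Y=(1+v)/(1-v)$ with $v=2pp'/s$ and $s=2p^2+2p'^2-3\ge p'^2$.
Then $p\,\partial_pv=v(1-4p^2/s)\le v(1-v^2)$, so $p\,\partial_p\ln Y\le2v<\ln Y$.
The proofs at $\epsilon=0$ now apply as written.
Equation~(\ref{eqan}) thus holds for this equation too, with its own $a_*$, $\alpha$, and $\theta$.

Two further consequences are immediate.
First, a contact three-body force is a rank-one perturbation at zero total momentum.
It changes the number of states by at most one, so Theorems 1 and 3 hold whatever its sign or strength.
Second, the octet amplitudes $\mathcal A_1=-\mathcal A_2$, $\mathcal A_3=0$ describe two identical fermions and a third atom.
The octet towers therefore occur in the three-body Cooper problem of an equal-mass two-component gas as well.

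\section{Summary}
\label{sec5}

We have shown that the Cooper triple threshold $a_{{\rm m}-}$ is followed by infinitely many in-medium triatomic resonances.
They accumulate at the scattering length~(\ref{eqastar}), where a pair with momentum $\kF$ becomes bound.
Their positions and the associated binding energies obey the semisuper Efimov laws~(\ref{eqE}) and (\ref{eqan}), and the total number of singlets obeys Eq.~(\ref{eqtot}).
Near $a_*$, the Fermi sea thus creates three-body states in all partial waves, at a finite scattering length where there is no Efimov effect in vacuum.
We have also proved the low-density shift of $a_{{\rm m}-}$ toward weak coupling.

These results concern the same three-body problem as Refs.~\cite{Niemann,Tajima}, with inert Fermi seas and zero total momentum.
They do not determine the ground state of the many-body gas.
Particle-hole excitations, pairing of the background, and temperature smear the Fermi surface, and we expect them to terminate the towers.
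Since the levels become shallow very rapidly, at most the lowest members are likely to be observable.
The laws derived here are asymptotic, and we have not computed the phases $\theta$.
A calculation of these phases and of the widths of the lowest levels would be the next step toward a comparison with three-body loss measurements.

\end{document}
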